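\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\frsu}{\mathfrak{su}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\frj}{\mathfrak{j}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frr}{\mathfrak{r}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\calA}{\mathcal{A}}
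\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title[Quadratic Lie algebras of dimension at most $13$]{A short
classification of the non solvable quadratic Lie algebras of dimension at
most $13$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Benayadi and Elduque classified the non solvable irreducible quadratic Lie
algebras of dimension $\leq 13$ over algebraically closed fields of
characteristic $0$ and over the reals. We obtain both lists from one short
argument, which uses no Jordan algebras.
\end{abstract}

\maketitle

\section{Introduction}

All algebras and modules below have finite dimension over a field $\bF$ of
characteristic $0$.

A \emph{quadratic} Lie algebra is a Lie algebra with a nondegenerate
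symmetric bilinear form for which all inner derivations are skew-symmetric.
Besides the semisimple Lie algebras, this class contains many solvable and
mixed ones, and it is the natural setting for the Sugawara construction
\cite{FOS}. The basic tools for building its members are the \emph{double
extensions} of Medina and Revoy \cite{MR} and the
\emph{$T^\star$-extensions} of Bordemann \cite{Bor}.

Benayadi and Elduque \cite[Theorems 3.16 and 4.11]{BE} determined the non
solvable irreducible quadratic Lie algebras of dimension $\leq 13$, for
$\bF$ algebraically closed and for $\bF=\bR$. In their main case they
decompose the algebra under a Levi subalgebra $\frsl_2(\bF)$ and describe
the bracket by a Jordan algebra, a module for it, and seven bilinear maps
subject to a list of identities. They solve these identities case by case,
and then go through the cases again over $\bR$. We know of no other complete
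proof.

Our proof also starts from the action of the Levi subalgebra, but it
studies only the solvable quadratic algebra $\fra=\frr/\frr^\perp$, where
$\frr$ is the radical. This algebra has dimension $\leq 7$. Its bracket is
found in three short steps (Propositions \ref{pr:one}, \ref{pr:two} and
\ref{pr:three}), which use Schur's lemma, an invariant $3$-form, and one
instance of the Jacobi identity. We view the Levi subalgebra inside a
quaternion algebra, so these steps cover the closed, split and compact cases
together. We also prove that the algebras found are irreducible and pairwise
non isomorphic. No result of \cite{BE} and no classification of solvable
algebras is assumed. Besides the double extension construction, we use only
textbook facts: the theorems of Levi, Malcev and Weyl and the modules for
$\frsl_2$ \cite{Jac}, the list of simple Lie algebras of small dimension
\cite{Hel,Jac}, and the elements of quaternion algebras \cite{Lam}.

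Several ingredients are known. The passage to $\frr/\frr^\perp$ is in
\cite[Theorem 2.2]{Bor} and \cite[Theorem 3.2]{BRR}, and Ovando's survey
\cite{Ov} discusses the list of \cite{BE} in terms of double extensions.
The $3$-form of a quadratic Lie algebra is a classical tool, used
systematically in \cite{DPU}. The first step in the proof of Proposition
\ref{pr:three}, and the use of signatures to separate real forms, follow
\cite{BE}, where the quaternions also appear once, as a centralizer. For
related classifications, see \cite{CS} (real non solvable algebras of
dimension $\leq 9$), \cite{FS} (nilpotent algebras of dimension $\leq 7$)
and \cite{BR,DU} (solvable algebras of small dimension).

Section \ref{se:prelim} contains the reduction to $\fra$, and Section
\ref{se:three} determines $\fra$ over any field. The two lists are derived in
Section \ref{se:lists}, where we also correct two misprints in the real list
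of \cite{BE}.

\section{Definitions and preliminary results}\label{se:prelim}

\begin{definition}
A \emph{quadratic Lie algebra} is a Lie algebra $\frg$ with a nondegenerate
symmetric bilinear form $B$ such that the trilinear form
\[
\omega(u,v,w)=B([u,v],w)
\]
is alternating. A subspace is \emph{nondegenerate} (resp.\ \emph{isotropic})
if the restriction of $B$ to it is nondegenerate (resp.\ zero). The algebra
is \emph{irreducible} if its only nondegenerate ideals are $0$ and $\frg$.
\end{definition}

As in \cite{BE}, the classification is up to isomorphism of Lie algebras. We
write $\frz(\frg)$ for the center. The next lemma is standard (see
\cite{MR,FS}).

\begin{lemma}\label{le:basic}
Let $(\frg,B)$ be a quadratic Lie algebra.
\begin{enumerate}
\item If $\fri$ is an ideal, then so is $\fri^\perp$, and
$[\fri,\fri^\perp]=0$. In particular, semisimple ideals are nondegenerate.
\item $\frz(\frg)=[\frg,\frg]^\perp=\{u\in\frg:\omega(u,\frg,\frg)=0\}$.
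\item If $\frg$ is solvable and not abelian, then
$\frz(\frg)\cap[\frg,\frg]$ is nonzero and isotropic.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\omega(\frg,\fri,\fri^\perp)=0$. This gives (1), since
$\fri\cap\fri^\perp$ is then central in $\fri$. Item (2) is immediate, and it
shows that the intersection in (3) is isotropic. If that intersection is
zero, then $\frg=\frz(\frg)\oplus[\frg,\frg]$ by (2). So $[\frg,\frg]$ is
both perfect and solvable, hence zero.
\end{proof}

\begin{definition}
Let $\frs$ be a semisimple Lie algebra. An \emph{$\frs$-algebra} is a
\emph{solvable} quadratic Lie algebra $(\fra,B)$ on which $\frs$ acts by
skew-symmetric derivations. It is the orthogonal direct sum
\[
\fra=\frm\oplus\frd,\qquad \frm=\frs\cdot\fra,\qquad
\frd=\{u\in\fra:\frs\cdot u=0\},
\]
with $[\frd,\frd]\subseteq\frd$ and $[\frd,\frm]\subseteq\frm$. We call
$\fra$ \emph{admissible} if $\frd$ contains no nonzero nondegenerate ideal of
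$\fra$. Two $\frs$-algebras are \emph{similar} ($\sim$) if there is an
isomorphism of Lie algebras and of $\frs$-modules between them which
multiplies the form by a nonzero scalar.
\end{definition}

If $[\frd,\frm]=0$, then $\frd$ is itself a nondegenerate ideal. Hence, for
admissible $\fra$,
\begin{equation}\label{eq:adm}
[\frd,\frm]=0\quad\Longrightarrow\quad\frd=0.
\end{equation}

The \emph{double extension} \cite{MR} of an $\frs$-algebra $\fra$ is the Lie
algebra
\[
T(\fra)=\frs\oplus\fra\oplus\frs^*.
\]
Here $\frs$ is a subalgebra, acting on $\fra$ as given and on $\frs^*$ by the
coadjoint action. The subspace $\frs^*$ commutes with $\fra\oplus\frs^*$, and
the bracket of $u,v\in\fra$ in $T(\fra)$ is $[u,v]+\psi(u,v)$, where
$\psi(u,v)\in\frs^*$ is defined by
\begin{equation}\label{eq:psi}
\psi(u,v)(x)=B(x\cdot u,v),\qquad x\in\frs.
\end{equation}
The algebra $T(\fra)$ is quadratic for the orthogonal sum of $B$ and the
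hyperbolic form on $\frs\oplus\frs^*$, and its radical is $\fra\oplus\frs^*$.
Similar $\frs$-algebras have isomorphic double extensions, as one sees by
rescaling $\frs^*$. The algebra $T(0)$ is the trivial $T^\star$-extension
$T_0^\star(\frs)$.

\begin{proposition}\label{pr:reduction}
\hfill
\begin{enumerate}
\item Let $(\frg,B)$ be irreducible, not solvable and not simple, with Levi
subalgebra $\frs$. Then $\frg\cong T(\fra)$ for an admissible $\frs$-algebra
$\fra$. If $\fra=0$, then $\frs$ is simple.
\item If $\frs$ is simple and $\fra$ is admissible, then $T(\fra)$ is
irreducible.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{le:basic}(1), $\frg$ is not semisimple and has no nonzero
semisimple ideal. Let $\frr$ be its radical. The radical
$\frr\cap\frr^\perp$ of the ideal $\frr^\perp$ is central in $\frr^\perp$, so
$[\frr^\perp,\frr^\perp]$ is a semisimple ideal of $\frg$, hence zero. Thus
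$\frr^\perp\subseteq\frr$, and $\frr^\perp$ is isotropic and central in
$\frr$.

The form $B$ identifies $\frr^\perp$ with $(\frg/\frr)^*=\frs^*$, so
$\frs\oplus\frr^\perp$ is nondegenerate. Its orthogonal complement $\fra$ is
a nondegenerate $\frs$-submodule with $\frr=\fra\oplus\frr^\perp$. With the
bracket of $\frr/\frr^\perp$, it is an $\frs$-algebra. For $u,v\in\fra$ and
$x\in\frs$ we have $B([u,v],x)=B([x,u],v)$ in $\frg$, so the component of
$[u,v]$ in $\frs^*$ is $\psi(u,v)$. Therefore $\frg\cong T(\fra)$.

Since $\psi(\frd,\fra)=0$, every ideal of $\fra$ contained in $\frd$ is an
ideal of $\frg$. So $\fra$ is admissible. If $\fra=0$ and $\frs_1$ is a
simple ideal of $\frs$, then $\frs_1\oplus\frs_1^*$ is a nondegenerate ideal
of $\frg$, whence $\frs_1=\frs$.

(2) Suppose that $T(\fra)=\fri\oplus\fri^\perp$ for an ideal $\fri$. The
images of $\fri$ and $\fri^\perp$ in the simple quotient $\frs$ are commuting
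ideals, so we may assume that $\fri$ is solvable. The perfect algebra $\frs$
then has zero projection to $\fri$. Hence $\fri^\perp$ contains $\frs$ and
$\frs^*=[\frs,\frs^*]$. It follows that $\fri\subseteq\fra$ and
$[\frs,\fri]=0$, so $\fri=0$ by admissibility.
\end{proof}

\begin{corollary}\label{co:reduction}
In Proposition \ref{pr:reduction}(1), assume that $\dim\frg\leq 13$. Then
either $\dim\frs=3$ and $\dim\fra\leq 7$, or $\frs$ is simple of dimension
$6$ and $\frg\cong T_0^\star(\frs)$.
\end{corollary}

\begin{proof}
As $2\dim\frs+\dim\fra\leq 13$, the semisimple algebra $\frs$ has dimension
$3$ or $6$. In the second case $\dim\fra\leq 1$, so $\frm=0$, and $\fra=0$ by
\eqref{eq:adm}.
\end{proof}

\section{Classification of the admissible algebras of dimension
$\leq 7$}\label{se:three}

In this section $Q$ is a quaternion algebra over $\bF$, with conjugation
$u\mapsto\bar u$, norm $N(u)=u\bar u$ and bilinear form
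$\langle u,v\rangle=\frac12(u\bar v+v\bar u)$. We take
\[
\frs=\{q\in Q:\bar q=-q\},
\]
a three-dimensional simple Lie algebra under the commutator. Recall that
$q^2=-N(q)\in\bF$ for $q\in\frs$, and that two nonzero elements of $\frs$
with the same square are conjugate in $Q$. The bracket is an isomorphism
$\Lambda^2\frs\to\frs$, so commuting elements of $\frs$ are linearly
dependent.

We let $\frs$ act on itself by the adjoint action, and on $Q$ by \emph{left
multiplication}. Both actions are skew-symmetric for $\langle\,,\rangle$.
Since $\frs$ generates $Q$, the endomorphisms of the module $Q$ are the right
multiplications $R_p:u\mapsto up$. The adjoint of $R_p$ is $R_{\bar p}$.
Hence:
\begin{itemize}
\item the invariant symmetric forms on $Q$ are the multiples of
$\langle\,,\rangle$;
\item the skew-symmetric endomorphisms of the module $Q$ are the $R_q$ with
$q\in\frs$;
\item $\langle up,vp\rangle=N(p)\langle u,v\rangle$ for all $u,v,p\in Q$.
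\end{itemize}

Over an algebraic closure $\overline{\bF}$, the algebra $\frs$ becomes
$\frsl_2$. Its irreducible modules $V(n)$, of dimension $n+1$, have a
nondegenerate invariant form, unique up to scalars, which is symmetric for
even $n$ and skew-symmetric for odd $n$. The module $Q$ becomes
$V(1)\oplus V(1)$. For even $n$, the module $V(n)$ is defined over $\bF$ (as
the harmonic polynomials of degree $n/2$ on $\frs$), and we use the same
symbol for it. Thus $V(2)=\frs$. All modules are self-dual, so the isotypic
components of an $\frs$-algebra are mutually orthogonal, hence nondegenerate.

\begin{lemma}\label{le:modules}
If $\fra$ is an $\frs$-algebra of dimension $\leq 7$, then the module $\frm$
is isomorphic to one of
\[
0,\quad V(2),\quad V(4),\quad V(6),\quad \frs\oplus\frs,\quad
\frs\oplus Q,\quad Q.
\]
\end{lemma}

\begin{proof}
Modules which are isomorphic over $\overline{\bF}$ are isomorphic over $\bF$,
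so we may extend scalars. As $B$ is symmetric, each $V(n)$ with $n$ odd has
even multiplicity. So $\frm$ is a sum of copies of $V(2)$, $Q$, $V(4)$ and
$V(6)$, whose dimensions are $3$, $4$, $5$ and $7$.
\end{proof}

Each of these modules, with the zero bracket and any nondegenerate invariant
symmetric form, is an admissible $\frs$-algebra. There are two further
constructions.

\begin{example}\label{ex:n}
Let $\frn=(\frs\otimes e)\oplus(\frs\otimes f)$ be the sum of two isotropic
copies of the adjoint module, with $\frs\otimes f$ central and
\[
[x\otimes e,y\otimes e]=[x,y]\otimes f,\qquad
B(x\otimes e,y\otimes f)=\langle x,y\rangle.
\]
This is a two-step nilpotent $\frs$-algebra. It is admissible because
$\frd=0$.\qed
\end{example}

\begin{example}\label{ex:a}
Let $0\neq q\in\frs$ and $\beta\in\bF$. If $\beta\neq 0$, let $\frd=\bF z$
with $B(z,z)=\beta$. If $\beta=0$, let $\frd=\bF z\oplus\bF t$ with
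$B(z,z)=B(t,t)=0$ and $B(z,t)=1$. Let $\fra(q,\beta)$ be the orthogonal sum
of $(Q,\langle\,,\rangle)$ and the trivial module $\frd$, with the
anticommutative product
\begin{equation}\label{eq:a}
[\frd,\frd]=0,\qquad [d,u]=B(d,z)\,uq,\qquad [u,v]=\langle uq,v\rangle\,z,
\end{equation}
for $d\in\frd$ and $u,v\in Q$.\qed
\end{example}

\begin{lemma}\label{le:jacobi}
The product \eqref{eq:a} satisfies the Jacobi identity if and only if
$\beta q^2=0$. In that case $\fra(q,\beta)$ is an admissible $\frs$-algebra.
\end{lemma}

\begin{proof}
The form $\theta(u,v)=\langle uq,v\rangle$ is skew-symmetric, and it is
invariant under $\frs$ and under $R_q$. So $\frs$ and $\ad\frd$ act by
derivations, and the Jacobi identity need only be tested on $u,v,w\in Q$.
There the Jacobi sum is
\[
J(u,v,w)=\beta\,\bigl(\theta(u,v)w+\theta(v,w)u+\theta(w,u)v\bigr)q.
\]
If $q^2=0$, then $R_q$ has rank $\leq 2$. The alternating trilinear map $J$
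factors through $Q/\ker R_q$, so $J=0$. If $q^2\neq 0$, then $R_q$ is
invertible and $\theta$ is nondegenerate. Choose $u,v$ with $\theta(u,v)=1$,
and $w\neq 0$ which is $\theta$-orthogonal to both. Then
$J(u,v,w)=\beta wq$. So in this case $J=0$ if and only if $\beta=0$.

Assume that $\beta q^2=0$. The form $\omega$ is alternating by \eqref{eq:a}.
The derived algebra lies in $Qq+\bF z$ and the second derived algebra lies in
$\bF z$, so $\fra(q,\beta)$ is solvable. An ideal contained in $\frd$
commutes with $Q$, so it lies in $\frd\cap z^\perp$, which is isotropic. This
proves admissibility.
\end{proof}

In the next three propositions, $\fra=\frm\oplus\frd$ is an admissible
$\frs$-algebra of dimension $\leq 7$. By Lemma \ref{le:modules} they cover
all cases.

\begin{proposition}\label{pr:one}
If $\frm$ is $0$, $V(2)$, $V(4)$ or $V(6)$, then $\fra=\frm$ and $\fra$ is
abelian.
\end{proposition}

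\begin{proof}
By Schur's lemma, the elements of $\frd$ act on $\frm$ by scalars, and these
vanish by skew-symmetry. So $\frd=0$ by \eqref{eq:adm}. If $\fra\neq 0$, then
$[\fra,\fra]$ is a proper submodule of the irreducible module $\fra$, hence
zero.
\end{proof}

\begin{proposition}\label{pr:two}
If $\frm$ is $\frs\oplus\frs$ or $\frs\oplus Q$, then $\fra=\frm$, and $\fra$
is either abelian or similar to $\frn$.
\end{proposition}

\begin{proof}
If $\fra$ is abelian, apply \eqref{eq:adm}. Otherwise
$\frj=\frz(\fra)\cap[\fra,\fra]$ is a nonzero isotropic submodule, by Lemma
\ref{le:basic}(3). It therefore contains no nonzero isotypic component of
$\fra$. In particular $\fra/\frj$ contains a copy of $\frs$. Moreover
$\frj\cap\frd=0$, as $\dim\frd\leq 1$, and so $\dim\frj\geq 2$. Thus, as
modules,
\[
\fra/\frj=\frs\oplus E,\qquad \dim E\leq 2.
\]
Since $\frj$ is central, $\omega$ is an invariant linear form on
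\[
\Lambda^3(\fra/\frj)=\Lambda^3\frs\oplus(\Lambda^2\frs\otimes E)
\oplus(\frs\otimes\Lambda^2E).
\]
It vanishes on the last two summands, because $\frs\cong\Lambda^2\frs$ is
irreducible and has larger dimension than $E$ and $\Lambda^2E$. Hence the
preimage $\frk$ of $E$ in $\fra$ is central, and
\[
0\neq\frj\subseteq[\fra,\fra]\subseteq\frk^\perp\cong(\fra/\frk)^*\cong\frs.
\]
So $\frj=[\fra,\fra]\cong\frs$. As $\frj$ is not a whole isotypic component,
$\frm\cong\frs\oplus\frs$. Also $\frd\subseteq\frk$ is central, so $\frd=0$.

We may now write $\fra=\frs\otimes U$ and $B=\langle\,,\rangle\otimes b$,
where $b$ is a nondegenerate symmetric form on a plane $U$. Then
$\frj=\frs\otimes f$ with $b(f,f)=0$. Choose $e\in U$ with $b(e,e)=0$ and
$b(e,f)=1$. By Schur's lemma, $[x\otimes e,y\otimes e]=\gamma[x,y]\otimes f$
for a scalar $\gamma\neq 0$. Replacing $f$ by $\gamma f$ and $B$ by
$\gamma^{-1}B$ gives $\frn$.
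\end{proof}

\begin{proposition}\label{pr:three}
If $\frm=Q$, then either $\fra=Q$ is abelian, or $\fra\sim\fra(q,\beta)$ for
some $0\neq q\in\frs$ and $\beta\in\bF$ with $\beta q^2=0$.
\end{proposition}

\begin{proof}
Rescale $B$ so that it agrees with $\langle\,,\rangle$ on $Q$. The solvable
quadratic algebra $\frd$ has dimension $\leq 3$. If it is nonzero, it has a
nonzero center (Lemma \ref{le:basic}(3)), so its $3$-form factors through a
space of dimension $\leq 2$ and vanishes. Thus $\frd$ is abelian. It acts on
$Q$ by right multiplications by elements of $\frs$. These elements commute,
so they lie on a line $\bF q$, with $q\neq 0$. Hence there is $z\in\frd$ with
\[
[d,u]=B(d,z)\,uq\qquad(d\in\frd,\ u\in Q).
\]
The module $Q\otimes Q$ has only even weights, so $[Q,Q]\subseteq\frd$. Now
$B([u,v],d)=B([d,u],v)$ gives $[u,v]=\langle uq,v\rangle z$.

If $z=0$, then $\fra$ is abelian, and $\frd=0$ by \eqref{eq:adm}. Otherwise
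put $\beta=B(z,z)$. Let $\frd_0$ be $\bF z$ if $\beta\neq 0$, and a
hyperbolic plane of $\frd$ containing $z$ if $\beta=0$. The orthogonal
complement of $\frd_0$ in $\frd$ is nondegenerate and central in $\fra$, so
it is zero. Thus $\fra=\fra(q,\beta)$, and $\beta q^2=0$ by Lemma
\ref{le:jacobi}.
\end{proof}

\section{Classification in dimension $\leq 13$ over algebraically closed
fields and over the real field}\label{se:lists}

From now on $\bF$ is algebraically closed or $\bF=\bR$. Every
three-dimensional simple Lie algebra arises as in Section \ref{se:three}:
either $Q=M_2(\bF)$ and $\frs=\frsl_2(\bF)$ (the \emph{split} case), or
$\bF=\bR$, $Q=\bH$ and $\frs=\frsu_2$. It remains to normalize some scalars.

For $i\in\{0,1,-1\}$, fix a nonzero $q_i\in\frs$ with $q_i^2=i$, whenever one
exists. In the split case all three exist, and we take the matrix unit
$q_0=E_{12}$. In $\bH$ only $q_{-1}$ exists. Let $U_-$ be a hyperbolic plane
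and, for $\bF=\bR$, let $U_+$ be a Euclidean plane. Let $\frs\otimes U_\pm$
be the corresponding abelian $\frs$-algebras, with the product form. Finally,
for $\epsilon=\pm1$, let $\frp_\epsilon$ be the abelian $\frs$-algebra
$\frs\oplus Q$ with the form
$\langle\,,\rangle\perp\epsilon\langle\,,\rangle$.

\begin{proposition}\label{pr:normal}
Every admissible $\frs$-algebra of dimension $\leq 7$ is similar to one in
the following table. The algebras $V(n)$ and $Q$ are abelian.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|l}
\dim T(\fra)&\text{\rm always}&\text{\rm if $Q$ is split}&
\text{\rm if $\bF=\bR$}\\ \hline
6&0&&\\
9&V(2)&&\\
10&Q&&\\
11&V(4)&\fra(q_0,1)&\\
12&\frn,\ \frs\otimes U_-&\fra(q_0,0),\ \fra(q_1,0)&
\frs\otimes U_+,\ \fra(q_{-1},0)\\
13&V(6),\ \frp_1&&\frp_{-1}\ \text{\rm (only for $Q=\bH$)}
\end{array}
\]
\end{proposition}

\begin{proof}
We normalize the algebras given by Propositions \ref{pr:one}, \ref{pr:two}
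and \ref{pr:three}, beginning with the abelian ones. On $V(n)$ and on $Q$ the
form is unique up to scalars. On $\frs\oplus\frs$ it is
$\langle\,,\rangle\otimes b$, and up to a scalar the binary form $b$ is that
of $U_-$ or $U_+$. On $\frs\oplus Q$ it is, up to a scalar,
$\langle\,,\rangle\perp\lambda\langle\,,\rangle$. Applying a right
multiplication to $Q$, we may multiply $\lambda$ by any nonzero norm. So we
may take $\lambda=1$ in the split case, and $\lambda=\pm1$ for $Q=\bH$.

Next, for $0\neq\gamma\in\bF$ and invertible $p\in Q$, we have
\begin{equation}\label{eq:moves}
\fra(q,\beta)\sim\fra(\gamma q,\gamma^{-2}\beta),\qquad
\fra(q,\beta)\sim\fra\bigl(p^{-1}qp,N(p)^{-1}\beta\bigr).
\end{equation}
The first similarity is $u\mapsto u$, $z\mapsto\gamma z$,
$t\mapsto\gamma^{-1}t$, and the second is $u\mapsto up$, $z\mapsto N(p)z$,
$t\mapsto t$. (Ignore $t$ if $\beta\neq0$.) Scaling and conjugating $q$, we
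may thus assume that $q$ is $q_0$, $q_1$ or, if $\bF=\bR$, $q_{-1}$. If
$\beta\neq 0$, then $q=q_0$. In that case \eqref{eq:moves} with
$p=\diag(1,\beta^{-1})$ gives
\[
\fra(q_0,\beta)\sim\fra(\beta^{-1}q_0,\beta^2)\sim\fra(q_0,1).\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:distinct}
Over a given field, the Lie algebras $T(\fra)$, with $\frs$ and $\fra$ as in
Proposition \ref{pr:normal}, are pairwise non isomorphic.
\end{proposition}

\begin{proof}
By Malcev's theorem, we need only consider isomorphisms which preserve
$\frs$. The dimensions of the irreducible summands of the $\frs$-module
$T(\fra)$ are then invariants. They separate all entries, except within the
three sets
\[
\{\frn,\ \frs\otimes U_\pm\},\qquad\{\frp_{\pm1}\},\qquad
\{\fra(q_i,0):i=0,\pm1\}.
\]
Let $\frr=\fra\oplus\frs^*$ be the radical. In the first set,
$[\frr,[\frr,\frr]]\neq0$ only for $\frn$.

If $\fra\neq0$ is abelian and admissible, then $[\frr,\frr]=\frs^*$, and the
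bracket induced on $\fra=\frr/[\frr,\frr]$, with values in $[\frr,\frr]$, is
$\psi$. The identification of the module $[\frr,\frr]$ with $\frs^*$ is
unique up to a scalar, and $\frs\cdot\fra=\fra$. So by \eqref{eq:psi} the Lie
algebra $T(\fra)$ determines $B$ up to a scalar. Over $\bR$ it therefore
determines $|k-l|$, where $(k,l)$ is the signature of $B$. This number is
zero for $\frs\otimes U_-$ and nonzero for $\frs\otimes U_+$. For $Q=\bH$, it
is $7$ for $\frp_1$ and $1$ for $\frp_{-1}$.

In the last set, $\frr$ is the sum of $\bF t$ and the nilpotent ideal
$Q\oplus\bF z\oplus\frs^*$, and $\trace(\ad t)^2=4q_i^2=4i$. So the Killing
form of $T(\fra)$ vanishes on $\frr$ exactly when $i=0$. Over $\bR$, its
restriction to $\frr$ is positive semidefinite for $i=1$ and negative
semidefinite for $i=-1$.
\end{proof}

\begin{example}\label{ex:scalar}
Four entries of the table have the form $\fra=\frs\otimes U$, with
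$B=\langle\,,\rangle\otimes b$ and
$[x\otimes u,y\otimes v]=[x,y]\otimes uv$ for a commutative product on $U$.
This product is zero, except for $\frn$, where $e^2=f$. Identify $\frs^*$
with $\frs\otimes c$ by means of $\langle\,,\rangle$. Then \eqref{eq:psi}
reads $\psi(x\otimes u,y\otimes v)=b(u,v)[x,y]\otimes c$. Hence
$T(\fra)=\frs\otimes\calA$, where $\calA=\bF1\oplus U\oplus\bF c$ is the
unital algebra with $u*v=uv+b(u,v)c$ and $U*c=c*c=0$. This gives
\begin{align*}
T(V(2))&\cong\frs\otimes\bF[X]/(X^3),\\
T(\frn)&\cong\frs\otimes\bF[X]/(X^4),\\
T(\frs\otimes U_-)&\cong\frs\otimes\bF[X,Y]/(X^2,Y^2),\\
T(\frs\otimes U_+)&\cong\frs\otimes\bR[X,Y]/(XY,X^2-Y^2).
\end{align*}
\end{example}

We can now state the two classification theorems.

\begin{theorem}\label{th:closed}
Let $\bF$ be algebraically closed, and let $\frs=\frsl_2(\bF)$ and
$Q=M_2(\bF)$. Up to isomorphism, there are exactly $14$ non solvable
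irreducible quadratic Lie algebras $\frg$ of dimension $\leq 13$:
\begin{enumerate}
\item $\dim\frg=3$: $\frsl_2(\bF)$;
\item $\dim\frg=6$: $T_0^\star(\frs)$;
\item $\dim\frg=8$: $\frsl_3(\bF)$;
\item $\dim\frg=9$: $\frs\otimes\bF[X]/(X^3)$;
\item $\dim\frg=10$: $\frso_5(\bF)$ and $T(Q)$;
\item $\dim\frg=11$: $T(V(4))$ and $T(\fra(q_0,1))$;
\item $\dim\frg=12$: $\frs\otimes\bF[X]/(X^4)$,
$\frs\otimes\bF[X,Y]/(X^2,Y^2)$, $T(\fra(q_0,0))$ and $T(\fra(q_1,0))$;
\item $\dim\frg=13$: $T(V(6))$ and $T(\frp_1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:real}
Up to isomorphism, there are exactly $34$ non solvable irreducible quadratic
real Lie algebras $\frg$ of dimension $\leq 13$. They are listed below.
Unless a restriction is stated, each entry which depends on $(\frs,Q)$ occurs
once for $(\frsl_2(\bR),M_2(\bR))$ and once for $(\frsu_2,\bH)$.
\begin{enumerate}
\item $\dim\frg=3$: $\frsl_2(\bR)$ and $\frsu_2$;
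\item $\dim\frg=6$: $\frsl_2(\bC)$ and $T_0^\star(\frs)$;
\item $\dim\frg=8$: $\frsl_3(\bR)$, $\frsu_3$ and $\frsu_{2,1}$;
\item $\dim\frg=9$: $\frs\otimes\bR[X]/(X^3)$;
\item $\dim\frg=10$: $\frso_5$, $\frso_{4,1}$, $\frso_{3,2}$ and $T(Q)$;
\item $\dim\frg=11$: $T(V(4))$ and, in the split case only,
$T(\fra(q_0,1))$;
\item $\dim\frg=12$: $\frs\otimes\calA$, where $\calA$ is one of
\[
\bR[X]/(X^4),\quad\bR[X,Y]/(X^2,Y^2),\quad\bR[X,Y]/(XY,X^2-Y^2);
\]
$T(\fra(q_{-1},0))$; $T_0^\star(\frsl_2(\bC))$; and, in the split case only,
$T(\fra(q_0,0))$ and $T(\fra(q_1,0))$;
\item $\dim\frg=13$: $T(V(6))$, $T(\frp_1)$ and, for $\frsu_2$ only,
$T(\frp_{-1})$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{th:closed} and \ref{th:real}]
A simple Lie algebra, with its Killing form, is quadratic and irreducible.
Over an algebraically closed field, those of dimension $\leq 13$ are
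$\frsl_2$, $\frsl_3$ and $\frso_5$. Over $\bR$ they are the eight listed real
forms of these three, together with $\frsl_2(\bC)$, which is the only one of
dimension $6$.

By Corollary \ref{co:reduction} and Proposition \ref{pr:normal}, any other
algebra to be classified is either the real algebra
$T_0^\star(\frsl_2(\bC))$ or $T(\fra)$ for some $\fra$ in the table. All of
these are irreducible by Proposition \ref{pr:reduction}(2). The first is
distinguished by its Levi subalgebra, and the others by Proposition
\ref{pr:distinct}. Example \ref{ex:scalar} identifies the algebras
$\frs\otimes\calA$.
\end{proof}

\begin{remark}\label{re:dictionary}
These are the lists of \cite{BE}. To see this in the split case, write
$Q\cong V\otimes V$ with $\dim V=2$. Then $\frs$ acts on the first factor,
and the maps $R_q$, $q\in\frs$, form $\frsl(V)$ acting on the second. In the
compact case $\bH\cong\bC^2$ is the natural module, and multiplication by the
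imaginary unit is one of the maps $R_q$. The algebras $T(V(n))$ are the
$\frd(n)$ and $\check\frd(n)$ of \cite{BE}. The remaining double extensions
correspond to the following examples there (numbered as in the arXiv version
of April 2014).
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|cccccc}
\fra&Q&\fra(q_0,1)&\fra(q_0,0)&\fra(q_1,0)&\fra(q_{-1},0)&\frp_\epsilon\\
\hline
\text{split}&3.11&3.14&3.13&3.12&4.8&3.9\\
\frsu_2&4.7&&&&4.9&4.4
\end{array}
\]
Item (7) of Theorem 4.11 in that version has two misprints, which are
corrected above. It lists $T_0^\star(\frsl_3(\bC))$, of real dimension $32$,
in place of $T_0^\star(\frsl_2(\bC))$. It also lists
$\bR[X,Y]/(X^3,Y^3,X^2-Y^2)$, of dimension $5$, in place of
$\bR[X,Y]/(XY,X^2-Y^2)$. The missing relation $XY=0$ does appear in the proof
of \cite[Proposition 4.3]{BE}.\qed
\end{remark}

\section{Conclusion and open question}

Sections \ref{se:prelim} and \ref{se:three} hold over every field of
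characteristic $0$. The field matters only in the list of simple algebras and
in the normalization of three parameters: a binary form up to similarity, a
scalar modulo the norms of $Q$, and $q^2$ modulo squares.

The problem with which \cite{BE} closes, on solvable quadratic Lie algebras
of dimension $\leq 7$, is treated in \cite{BR}. In the non solvable
direction, the next case is dimension $14$. Proposition \ref{pr:reduction}
still applies there, but new modules such as $Q\oplus Q$ occur, and $\frd$
may be large enough to be non abelian. We leave open whether that case has an
equally short treatment.

\end{document}
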